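# Well-Posedness for Relativistic Vortex Sheets and Current-Vortex Sheets with Surface Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence, uniqueness, and continuous dependence of smooth solutions for two ideal relativistic magnetofluids separated by an interface with surface tension in three space dimensions. No stability condition is imposed: the tangential jump of the velocity is arbitrary, and the magnetic fields may be collinear or zero. Relativistic surface tension carries inertia, so the curvature operator is hyperbolic and gives no elliptic gain of regularity on the light cone. We compensate for this by showing that the trace of the total pressure is half a derivative smoother than expected near the light cone. The resulting estimates in the anisotropic Sobolev spaces $H^m_*$ lose no derivatives, and the nonlinear problem is solved by Picard iteration.

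**Keywords:** Relativistic magnetohydrodynamics, Vortex sheet, Surface tension, Kelvin–Helmholtz instability, Well-posedness

**Mathematics Subject Classification:** 35L50, 35Q75, 35R35, 76W05, 76Y05

## 1 Introduction

We study two ideal relativistic magnetofluids that slide past each other along an interface with surface tension. Spacetime is $\mathbb R\times\mathbb T^3$, with arbitrary periods and with the Minkowski metric $\mathsf m$ of signature $(-,+,+,+)$. A moving closed surface $\Sigma(t)$ divides $\mathbb T^3$ into two regions $\Omega^\pm(t)$. The free boundary problem is

$$\partial_\alpha(\rho u^\alpha)=0,\quad \partial_\alpha T^{\alpha\beta}=0,\quad \partial_\alpha(u^\alpha b^\beta-u^\beta b^\alpha)=0\qquad\text{in }\Omega^\pm(t),\tag{1.1a}$$

$$u^\pm\cdot\nu=b^\pm\cdot\nu=0\qquad\text{on }\Sigma(t),\tag{1.1b}$$

$$[q]:=q^+-q^-=-\mathfrak s\,\mathcal H\qquad\text{on }\Sigma(t),\tag{1.1c}$$

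where

$$T^{\alpha\beta}=(w+|b|^2)u^\alpha u^\beta+q\,\mathsf m^{\alpha\beta}-b^\alpha b^\beta,\qquad w=e+p,\qquad q=p+\tfrac12|b|^2 .$$

The four-velocity $u$ and the magnetic four-vector $b$ satisfy $u\cdot u=-1$, $u^0>0$, and $u\cdot b=0$. The vector $\nu$ is the unit normal to the world sheet of the interface pointing into $\Omega^+(t)$, $\mathcal H$ is its tangential divergence, and the constant $\mathfrak s>0$ is the surface tension.

Each phase has its own equation of state. The particle density $\rho$ and the energy density $e$ are smooth functions of the pressure $p$ and the specific entropy $S$, defined on an open set where

$$\mathrm de=\frac w\rho\,\mathrm d\rho+\rho\vartheta\,\mathrm dS,\qquad \rho,\,w,\,\vartheta>0,\qquad \frac{\partial e}{\partial p}=\frac1{a^2},\qquad 0<a<1.\tag{1.2}$$

Thus the sound speed $a$ is less than the speed of light. See Anile [1] for (1.1a). Given (1.1b), condition (1.1c) expresses the conservation of the total stress-energy tensor $T-\mathfrak s(\mathsf m-\nu\otimes\nu)\delta_\Sigma$. Without the fluids it reduces to the relativistic membrane equation [12]. Solutions of (1.1) are called *current-vortex sheets*, or *vortex sheets* when $b\equiv0$.

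For $\mathfrak s=0$ the problem is subject to the Kelvin–Helmholtz instability. In two space dimensions, vortex sheets above a critical Mach number were constructed by Coulombel–Secchi [8] and, in relativity, by Chen–Secchi–Wang [5]. In three space dimensions, oblique perturbations make every planar vortex sheet violently unstable; see [3] for the relativistic case. Magnetic fields can remove the instability. Current-vortex sheets were treated by Chen–Wang [6] and Trakhinin [17] and, in relativity, by Freistühler–Trakhinin [9], under conditions requiring non-collinear fields and a restricted velocity jump. The results for relativistic vacuum boundaries in [18, 19] assume the Rayleigh–Taylor sign condition. The recent nonlinear theorem of Secchi–Trakhinin–Wang [15] on relativistic plasma–vacuum interfaces is two-dimensional.

For $\mathfrak s>0$ the Newtonian theory needs no such conditions. Stevens [16] constructed compressible vortex sheets. Trakhinin–Wang solved the one-phase problem of ideal compressible magnetohydrodynamics [20], and then treated contact discontinuities [21] and plasma–vacuum interfaces [22]. Zhang [23] constructed current-vortex sheets. To our knowledge, it has remained open whether surface tension has the same effect in relativity, even for $b\equiv0$. We show here that it does.

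We first put (1.1a) in symmetric form (cf. [1, 9]). Write $\partial_u=u^\alpha\partial_\alpha$, $\partial_b=b^\alpha\partial_\alpha$, $\kappa=1/(wa^2)$, and let $\Pi$ be the orthogonal projection onto $u^\perp$. Consider the system

$$\begin{aligned}
E_1&:=\kappa\,\partial_up+\partial\cdot u=0,\\
E_2&:=(w+|b|^2)\partial_uu-(b\cdot\partial_uu)b+\Pi\partial q-\Pi\partial_bb=0,\\
E_3&:=\Pi\partial_ub-\kappa(\partial_up)b-\partial_bu=0,\\
E_4&:=\partial_uS=0.
\end{aligned}\tag{1.3}$$

For $\mathcal J^\beta:=\partial_\alpha(u^\alpha b^\beta-u^\beta b^\alpha)$ one has $u\cdot\mathcal J=\partial\cdot b-b\cdot\partial_uu$ and

$$\Pi\mathcal J=E_3+E_1b,\qquad \Pi(\partial\cdot T)=E_2-(u\cdot\mathcal J)b,\qquad u\cdot(\partial\cdot T)=-\partial_ue-w\,\partial\cdot u-b\cdot\mathcal J.\tag{1.4}$$

By (1.2) and (1.4), system (1.1a) is equivalent to (1.3) together with $\mathcal J=0$.

We use the coordinates $U=(q,v,B,S)\in\mathbb R^8$, where $v^i=u^i/u^0$ and $B^i=u^0b^i-b^0u^i$. For a solution of (1.3) we have $\mathcal J=ju$, with $ju^0=-\operatorname{div}B$ and $\partial\cdot(ju)=0$. Since $u$ is tangent to the interface, $\mathcal J=0$ follows from the initial constraint $\operatorname{div}B=0$.

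Pairing $(E_1,\dots,E_4)$ with a variation $(\delta q,\delta u,\Pi\delta b,\delta S)$ turns (1.3) into $A^\alpha(U)\partial_\alpha U=0$. The matrices $A(\xi)=A^\alpha\xi_\alpha$ are symmetric, and

$$\begin{aligned}A(\xi)\delta U\cdot\delta U={}&(\xi\cdot u)\big\{\kappa\,\delta p^2+(w+|b|^2)|\delta u|^2-(b\cdot\delta u)^2+|\Pi\delta b|^2+\delta S^2\big\}\\&+2\,\delta q\;\xi\cdot\delta u-2(\xi\cdot b)\,\delta u\cdot\delta b .\end{aligned}\tag{1.5}$$

Next we fix the domain. Let $\Gamma$ be a smooth closed surface dividing $\mathbb T^3$ into open sets $\Omega^\pm$ with common boundary $\Gamma$, for example $\Gamma=\Sigma(0)$. Let $z$ be the signed distance to $\Gamma$, positive in $\Omega^+$, and put $n=\nabla z$ in a collar $\{|z|<z_0\}\cong\Gamma\times(-z_0,z_0)$. Functions on $\Gamma$ are extended to the collar independently of $z$. Choose $\chi,\chi_1\in C_0^\infty(-z_0,z_0)$ with $\chi=1$ near $0$ and $\chi_1=1$ near $\operatorname{supp}\chi$.

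We write $\Sigma(t)=\Phi(t,\Gamma)$ and define the new unknown $W=(q,\tilde v,\tilde B,S)$ by

$$\Phi=x+\chi(z)\varphi\,n,\qquad U(t,\Phi)=\big(q,\ \partial_t\Phi+(\nabla\Phi)\tilde v,\ (\nabla\Phi)\tilde B,\ S\big),\tag{1.6}$$

where $\varphi(t,\cdot)$ is a function on $\Gamma$. Let $D_\beta=\partial_\beta$ on scalars, and on vectors let

$$D_\beta\zeta=\partial_\beta\zeta+\chi_1\{(\zeta\cdot\partial_\beta n)n-(\zeta\cdot n)\partial_\beta n\}.$$

Near $\operatorname{supp}\chi$ we then have $Dn=0$ and $n\cdot D\zeta=\partial(n\cdot\zeta)$. With $\boldsymbol\Phi=(t,\Phi)$ and $\mathsf M=\operatorname{diag}(1,\nabla\Phi,\nabla\Phi,1)$, set

$$\mathbf A(\xi)=\frac1{u^0}\mathsf M^{\mathsf T}A\big((\partial\boldsymbol\Phi)^{-\mathsf T}\xi\big)\mathsf M,\qquad K^\mu\xi_\mu=\mathsf M^{-1}\big(0,\ (\xi_0+\tilde v^i\xi_i)n,\ \tilde B^i\xi_i\,n,\ 0\big).\tag{1.7}$$

By the chain rule, (1.3), (1.1b), and (1.1c) become

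$$\mathbf A^\beta\big(D_\beta W+K^\mu\partial_\beta\partial_\mu(\chi\varphi)\big)=F\qquad\text{in }[0,T]\times\Omega^\pm,\tag{1.8a}$$

$$\tilde v^\pm\cdot n=\tilde B^\pm\cdot n=0\qquad\text{on }[0,T]\times\Gamma,\tag{1.8b}$$

$$h:\nabla^2\varphi=[q]+G\qquad\text{on }[0,T]\times\Gamma,\tag{1.8c}$$

$$(W,\varphi,\partial_t\varphi)|_{t=0}=(W_0,\varphi_0,\varphi_1).\tag{1.8d}$$

Here $\mathbf A^\beta,K^\mu,F$ are smooth functions of $(x,W,\chi\varphi,\partial(\chi\varphi))$, while $h,G$ are smooth functions of $(x,\varphi,\partial\varphi)$. The symbol $\nabla^2$ denotes the Hessian on the product $\mathbb R\times\Gamma$. The tensor $h$ is the inverse of the induced metric of the world sheet, multiplied by $\mathfrak s\,\nu\cdot n>0$.

We call a state $\mathcal W=(W,\varphi)$, or its data at a fixed time, *admissible* if $|\varphi|\max|\chi'|<1$, $|v|<1$, $(p,S)$ lies in the domain of the equation of state, and (1.8b) holds. Then $\Phi(t,\cdot)$ is a diffeomorphism, and the world sheet is timelike because $u$ is tangent to it. "Smooth" always means $C^\infty$ up to the boundary on each side.

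**Theorem 1.1.** *Let $\mathfrak s>0$ and assume (1.2). Let the data $(W_0,\varphi_0,\varphi_1)$ be smooth, admissible, and compatible (see Definition 3.1).*

*(i) For some $T>0$, problem (1.8) has a smooth admissible solution on $[0,T]$. If $\operatorname{div}B=0$ initially, it gives a solution of (1.1) through (1.6).*

*(ii) On any interval $[0,T]$ there is at most one smooth admissible solution.*

*(iii) Suppose that such a solution exists on $[0,T]$, and that a sequence of smooth, admissible, compatible data converges to its data in $C^\infty$. Then all but finitely many of the corresponding solutions exist on $[0,T]$, and they converge to it in $C^\infty$.*

*The same statements hold if one phase is replaced by a field-free vacuum, in which $q=0$.*

Compatibility is necessary for a smooth solution, and it places no further restriction on the values of the data on $\Gamma$ (Remark 3.1). The theorem therefore gives three-dimensional relativistic vortex sheets at every Mach number. It also gives relativistic liquid drops without the Rayleigh–Taylor sign condition.

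Our starting point is the idea of Trakhinin–Wang [20]. Surface tension produces a boundary energy that controls the first derivatives of the interface perturbation $\psi$ when the fluid perturbation $V$ is in $L^2$. The remaining boundary integrals are estimated through the interior equations for the noncharacteristic variables.

With two fluids, the remaining integral is $\int V_q\,X\psi$, where $V_q$ is the perturbation of the total pressure and $X$ is a tangential vector field. The interior equations place the trace of $V_q$ only in $H^{-1/2}$, so half a derivative is missing. In the Newtonian setting it can be recovered from the ellipticity of the mean curvature operator (cf. [16, 23]). Equation (1.8c), however, is a wave equation, and coupling a fluid to a wave equation on its boundary can be ill-posed (Remark 2.1).

Causality supplies the missing half derivative. Away from the light cone the wave operator is microlocally elliptic, and $\psi$ gains half a derivative. Near the light cone the matrix (1.5) is definite, because all fluid waves are slower than light, and we show that the trace of $V_q$ gains half a derivative there. This second gain is related to the microlocal trace theorem of Bao–Symes [2] and to the symmetrizer of Kreiss [11] in the hyperbolic region. Our multiplier is explicit. It requires neither an invertible boundary matrix nor characteristics of constant multiplicity, both of which fail here.

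Section 2 contains the linear theory, with the boundary estimate in §2.2. Theorem 1.1 is proved in Section 3. The one-phase statement follows by deleting the unknowns of one side throughout.

## 2 Well-Posedness of the Linearized Problem

### 2.1 Main Theorem for the Linearized Problem

Let $I=[T_0,T_1]$ with $T_0<0<T_1$, and from now on write $\Sigma=I\times\Gamma$. Fix $\theta\in C_0^\infty(T_0,T_1)$. This cut-off switches off the coupling near the ends of $I$, and it will equal $1$ on the time interval of interest.

For $Y=(Y_q,Y_v,Y_B,Y_S)\in\mathbb R^8$, put $Y_n=n\cdot Y_v$ and $JY=(Y_n,Y_qn,0,0)$. Then $J$ is symmetric, $JY\cdot Y=2Y_qY_n$, and $J^2$ is an orthogonal projection. Moreover, $J$ commutes with $D$ near $\operatorname{supp}\chi$.

We freeze $\mathbf A^\beta,K^\mu,h$ at a smooth admissible basic state $\mathring{\mathcal W}$ on $I$, and set $L=\mathbf A^\beta D_\beta$ and $P=h:\nabla^2$. The linear problem for $\mathcal Y=(Y,\psi)$, with $\Psi=\chi\psi$, is

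$$\begin{aligned}&\mathcal L\mathcal Y:=LY+\theta\mathbf A^\beta K^\mu\partial_\beta\partial_\mu\Psi=f&&\text{in }I\times\Omega^\pm,\\&Y_n^\pm=0,\qquad P\psi=\theta[Y_q]+g&&\text{on }\Sigma,\\&\mathcal Y=0&&\text{for }t\le0 .\end{aligned}\tag{2.1}$$

Covectors $\eta$ on $\Sigma$ are extended to spacetime by $\eta(\partial_z)=0$.

**Lemma 2.1.** *The coefficients have the following properties.*

*(H1) The $\mathbf A^\beta$ are symmetric, $\mathbf A^0>0$, and $\mathbf A(\mathrm dz)=J$ on $\Sigma$.*

*(H2) The form $h$ is Lorentzian, and $h(\mathrm dt,\mathrm dt)<0$.*

*(H3) There is a vector field $\ell$ tangent to $\Sigma$ such that $\hat{\mathbf A}(\eta):=\mathbf A(\eta)-\eta(\ell)\mathbf A(\mathrm dz)$ is definite on $\Sigma$ whenever $\eta\ne0$ and $h(\eta,\eta)=0$.*

*Proof.* Let $\xi\neq0$ be a timelike or null covector. Scale it so that $\xi\cdot u=1$. Then $k=\Pi\xi$ satisfies $|k|\le1$. Insert $\delta q=\delta p+b\cdot\delta b$ into (1.5) and complete squares, using the cross product in $u^\perp$:

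$$\begin{aligned}A(\xi)\delta U\cdot\delta U={}&\kappa(\delta p+wa^2k\cdot\delta u)^2+|\Pi\delta b+k\times(b\times\delta u)|^2+\delta S^2\\&+w\big(|\delta u|^2-a^2(k\cdot\delta u)^2\big)+\big(|b\times\delta u|^2-|k\times(b\times\delta u)|^2\big).\end{aligned}$$

This form is positive definite because $a<1$. In particular $\mathbf A^0>0$.

For $\xi=(\partial\boldsymbol\Phi)^{-\mathsf T}\mathrm dz$ we have $\xi\cdot u=\xi\cdot b=0$ on $\Sigma$, by (1.8b). Hence (1.5) equals $2\,\delta q\;\xi\cdot\delta u=2u^0\,\delta q\;n\cdot\delta\tilde v$, which proves (H1). Property (H2) holds because the world sheet is timelike and its time slices are spacelike.

Finally, the normal to $\Sigma$ for the metric $\boldsymbol\Phi^*\mathsf m$ is proportional to $\partial_z+\ell$ for a tangent field $\ell$. The covector $\eta-\eta(\ell)\mathrm dz$ annihilates this normal. It is therefore null for $\boldsymbol\Phi^*\mathsf m$ when $h(\eta,\eta)=0$, and (H3) follows from the first step. ∎

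**Notation.**

(i) Let $Z_0=\partial_t$. Let $Z_1,\dots,Z_l$ generate, over $C^\infty(\mathbb T^3)$, the vector fields tangent to $\Gamma$. We choose them so that near $\operatorname{supp}\chi$ each is either $z\partial_z$ or a vector field on $\Gamma$, possibly zero, extended independently of $z$. Put $Z_*=\chi\partial_z$ and $D_*=D_{Z_*}$.

(ii) The symbol $\mathcal Z^\alpha$ denotes a word in the $D_{Z_j}$ and $D_*$. Its weight $\langle\alpha\rangle$ counts each $D_{Z_j}$ once and each $D_*$ twice. Reordering a word produces only terms of lower weight. A word without $D_*$ is called *tangential*. Such a word acts on functions on $\Sigma$ by restriction of the vector fields.

(iii) Following Chen [7], we use the anisotropic norms

$$\|Y\|_{m,\gamma}=\sum_\pm\sum_{\langle\alpha\rangle\le m}\|e^{-\gamma t}\mathcal Z^\alpha Y\|_{L^2(I\times\Omega^\pm)},\qquad |\psi|_{m,\gamma}=\sum_{j\le m}\|e^{-\gamma t}\nabla^j\psi\|_{L^2(\Sigma)},$$

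and $\|\mathcal Y\|_{m,\gamma}=\|Y\|_{m,\gamma}+|\psi|_{m+1,\gamma}$. The index $\gamma\geq1$ is omitted. The index $\gamma=0$ is always written. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\Sigma)$ with weight $e^{-2\gamma t}$.

(iv) We have $\|Y\|_{C^j}\lesssim\|Y\|_{H^{j+3}}\lesssim\|Y\|_{2j+6,0}$. For functions *vanishing in the past*, that is, for $t\le0$,

$$\gamma\|Y\|_{m-1}\lesssim\|Y\|_m,\qquad \|\mathcal Y\|_m\le\|\mathcal Y\|_{m,0}\le e^{\gamma T_1}\|\mathcal Y\|_m .\tag{2.2}$$

**Theorem 2.1.** *There is an integer $m_0$ with the following property. For each smooth admissible state $\mathcal W^a$ on $I$ there are $\delta_0\in(0,1]$ and $C>0$ such that the following holds. Let $\mathring{\mathcal W}=\mathcal W^a+\mathring{\mathcal Y}$ satisfy (1.8b), where $\mathring{\mathcal Y}$ is smooth, vanishes in the past, and obeys $\|\mathring{\mathcal Y}\|_{m_0,0}\le\delta_0$. Then $\mathring{\mathcal W}$ is admissible. For all smooth $f,g$ vanishing in the past, (2.1) has a unique smooth solution, and*

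$$\gamma\|\mathcal Y\|_0\le C(\|f\|_0+|g|_0)\qquad\text{for }\gamma\ge C.\tag{2.3}$$

*If $m\ge m_0$ and $\|\mathring{\mathcal Y}\|_{m-1,0}\le M$, then*

$$\gamma\|\mathcal Y\|_m\le C_m(M)\big(\|f\|_m+|g|_m+\|\mathcal Y\|_{m-1,0}\|\mathring{\mathcal Y}\|_m\big)\qquad\text{for }\gamma\ge C_m(M).\tag{2.4}$$

*All constants are uniform for $\mathcal W^a$ in a $C^\infty$-compact set of admissible states.*

### 2.2 Estimate of the Boundary Integral

For a function on $\Sigma$ compactly supported in $(T_0,T_1)\times\Gamma$, let $|\cdot|_{\pm1/2}$ be the Sobolev norm of its product with $e^{-\gamma t}$. It is defined in charts by the Fourier weight $\lambda^{\pm1/2}$, where $\lambda=(\gamma^2+|\eta|^2)^{1/2}$. The weight $\lambda$ itself gives a norm uniformly equivalent to $|\cdot|_1$.

Fix $\theta_1\in C_0^\infty(T_0,T_1)$ equal to $1$ near $\operatorname{supp}\theta$, and set

$$\mathcal N(V)=\|V\|_0+\gamma^{-1}\|LV\|_0,\qquad \mathcal N'(\psi)=\gamma^{1/2}|\psi|_1+|\theta_1P\psi|_{-1/2}.$$

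We use the pseudodifferential calculus with parameter. A symbol $\sigma$ has order $s$ if $|\partial_y^\alpha\partial_\eta^\beta\sigma|\lesssim\lambda^{s-|\beta|}$. Products and adjoints are given by the corresponding operations on symbols, up to operators of one order less. The sharp Gårding inequality states that $\operatorname{Re}(\operatorname{Op}(\sigma)\phi,\phi)\ge-C|\phi|_{-1/2}^2$ for a Hermitian matrix symbol $\sigma\ge0$ of order zero. All bounds are uniform in $\gamma\geq1$ and involve finitely many seminorms; see [4, Chapter 7] and [10, §§18.5–18.6].

There is thus a fixed integer $r\ge2$ such that the constants in §§2.2–2.3 depend on the coefficients only through their $C^r$ norms and the lower bounds implicit in (H1)–(H3).

**Lemma 2.2.** *Let $X$ be a smooth vector field on $\Sigma$. For all smooth $V$ and $\psi$, all $\gamma\ge1$, and the trace from either side,*

$$|\theta V_q|_{-1/2}\lesssim\mathcal N(V),\qquad |\langle\theta V_q,X\psi\rangle|\lesssim\mathcal N(V)\,\mathcal N'(\psi).\tag{2.5}$$

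*Proof.* Multiplication by a smooth cut-off is bounded for $\mathcal N$. It is also bounded for $\mathcal N'$ if the cut-off is supported where $\theta_1=1$. By a partition of unity we may therefore drop $\theta$ and $\theta_1$, and assume that $V$ and $\psi$ are supported in a small chart with coordinates $y=(t,y^1,y^2)$ and $0\le z<z_1$. The side $z\le0$ is treated in the same way.

We extend the coefficients to $y\in\mathbb R^3$ by composing them with a smooth map into the chart that is the identity near the supports. This preserves (H2) and (H3). We also replace $V,\psi$ by $e^{-\gamma t}V,e^{-\gamma t}\psi$. The norms become unweighted, and $\partial_t$ becomes $\partial_t+\gamma$ in $L$, $P$, and $X$. With $\mathbf A^z=\mathbf A(\mathrm dz)$,

$$L=\mathbf A^z\partial_z+\mathbf A(\partial_y)+\gamma\mathbf A^0+\text{a bounded matrix}.$$

*Step 1: the trace in $H^{-1/2}$.* This formula bounds $\partial_z(\mathbf A^zV)$ in $L^2_z(H^{-1})$ by $C\mathcal N(V)$. Integrating $\partial_z|\mathbf A^zV|^2_{-1/2}$ in $z$ gives

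$$|JV|_{-1/2}^2\le2\|\mathbf A^zV\|_0\,\|\partial_z(\mathbf A^zV)\|_{L^2_z(H^{-1})}\lesssim\mathcal N(V)^2.\tag{2.6}$$

Since $V_q=(JV)_n$, the first estimate in (2.5) follows.

*Step 2: the trace near the light cone.* Take a real $\omega_0\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put

$$\omega=\omega_0\Big(\frac{h(\eta,\eta)}{\delta\lambda^2}\Big)\,\omega_0\Big(\frac\gamma{\delta\lambda}\Big),\qquad\Theta=\operatorname{Op}(\omega).$$

By (H3) we can fix $\delta$ and $z_1$ so small that $\hat{\mathbf A}(y,z,\eta)$ is definite on $\operatorname{supp}\omega$, with eigenvalues comparable to $\lambda$ in modulus. Let $s=\pm1$ be its sign, which is locally constant. Then

$$Q:=s\,\omega^2\lambda\,\hat{\mathbf A}^{-1}$$

is a real symmetric symbol of order zero, and $Q\ge c\,\omega^2$ for some $c>0$. The essential fact is that

$$\mathbf A^zQ\,\mathbf A(\eta)=s\,\omega^2\lambda\,\mathbf A^z+\eta(\ell)\,\mathbf A^zQ\mathbf A^z\quad\text{is real and symmetric.}\tag{2.7}$$

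Let $\mathcal Q$ be the self-adjoint part of $\operatorname{Op}(Q)$. We compute $2\operatorname{Re}(\mathcal QLV,\mathbf A^zV)$ in $L^2(\{z>0\})$, term by term.

Since $\partial_z\mathcal Q$ and $\partial_z\mathbf A^z$ are bounded, the term $\mathbf A^z\partial_zV$ contributes $-\langle\mathcal QJV,JV\rangle+O(\|V\|_0^2)$. By (2.7), the first-order operator $\mathbf A^z\mathcal Q\mathbf A(\partial_y)$ has a skew-Hermitian principal symbol, so it contributes $O(\|V\|_0^2)$. The other terms contribute $O(\gamma\|V\|_0^2)$. Hence

$$\langle\mathcal QJV,JV\rangle\lesssim\gamma\|V\|_0^2+\|LV\|_0\|V\|_0\lesssim\gamma\mathcal N(V)^2 .$$

The sharp Gårding inequality for $Q-c\,\omega^2$, together with (2.6), gives $|\Theta JV|_0^2\lesssim\gamma\mathcal N(V)^2$. The commutator of $\Theta$ with $n$ has order $-1$, so

$$|\Theta V_q|_0\lesssim\gamma^{1/2}\mathcal N(V).\tag{2.8}$$

*Step 3: the interface away from the light cone.* Up to sign, the principal symbol of $P$ is

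$$h(\eta,\eta)-\gamma^2h(\mathrm dt,\mathrm dt)-2i\gamma\,h(\eta,\mathrm dt).$$

If $\gamma>0$ and the imaginary part vanishes, then $h(\eta,\eta)\ge0$ by (H2), and the real part is positive. The symbol thus vanishes only where $\gamma=0$ and $h(\eta,\eta)=0$. By homogeneity, its modulus is at least $c\lambda^2$ on $\operatorname{supp}(1-\omega)$.

Dividing symbols, we obtain $(1-\Theta^*)X=E_{-1}P+E_0$ with operators $E_j$ of order $j$. Therefore

$$|(1-\Theta^*)X\psi|_{1/2}\lesssim|P\psi|_{-1/2}+|\psi|_{1/2}\lesssim\mathcal N'(\psi).\tag{2.9}$$

To conclude, write

$$\langle V_q,X\psi\rangle=\langle\Theta V_q,X\psi\rangle+\langle V_q,(1-\Theta^*)X\psi\rangle .$$

Estimate the first term by (2.8), and the second by (2.6) and (2.9). ∎

**Remark 2.1.** Without (H3), a fluid coupled to a wave equation on its boundary can be ill-posed. Take the acoustic system with unit speed in $z>0$, with $V_n=\partial_t\psi$ and

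$$\{-(\partial_t+2\partial_{y^1})^2+\partial_{y^1}^2+\partial_{y^2}^2\}\psi=V_q .$$

A mode $e^{i(ky^1-\tau t)-\mu z}$ exists if $\mu^2=k^2-\tau^2$ and $\mu^3=\tau^2(\tau+k)/(\tau-3k)$. As $k\to\infty$, the implicit function theorem gives a root with $\mu\sim e^{-i\pi/3}k^{2/3}$ and $\operatorname{Im}\tau\sim\frac{\sqrt3}4k^{1/3}$. These modes decay in $z$ and have unbounded growth rates.

### 2.3 $L^2$ *a priori* Estimate

We allow the wave equation to be driven by a second pair $\hat{\mathcal Y}=(\hat Y,\hat\psi)$. This form of the estimate will also give existence.

**Lemma 2.3.** *Let $\mathcal Y$ and $\hat{\mathcal Y}$ be smooth and vanish in the past, and suppose that*

$$Y_n^\pm=0,\qquad P\psi=\theta[\hat Y_q]+g\qquad\text{on }\Sigma.\tag{2.10}$$

*Then, for large $\gamma$,*

$$\|\mathcal Y\|_0\lesssim\gamma^{-1}\big(\|\mathcal L\mathcal Y\|_0+\|\mathcal L\hat{\mathcal Y}\|_0+|g|_0\big)+\gamma^{-1/2}\|\hat{\mathcal Y}\|_0.\tag{2.11}$$

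*Proof.* Put $V=Y+\theta K^\mu\partial_\mu\Psi$, and define $\hat V$ likewise. The second derivatives of $\Psi$ cancel in $LV-\mathcal L\mathcal Y$. Hence

$$\|LV\|_0\lesssim\|\mathcal L\mathcal Y\|_0+|\psi|_1,\qquad\mathcal N(\hat V)\lesssim\|\hat{\mathcal Y}\|_0+\gamma^{-1}\|\mathcal L\hat{\mathcal Y}\|_0.\tag{2.12}$$

By (1.7), $\hat V_q=\hat Y_q$. Since $\partial_z\Psi=0$ on $\Sigma$, we also have $V_n^\pm=\theta X^\pm\psi$ for certain vector fields $X^\pm$ on $\Sigma$.

Let $X_0=h(\mathrm dt,\cdot)$, which is timelike. For large $\gamma$, the standard energy inequalities for $P$ and $L$ read

$$\gamma|\psi|_1^2\lesssim|\langle P\psi,X_0\psi\rangle|,\qquad\gamma\|V\|_0^2\lesssim\|LV\|_0\|V\|_0+\sum_\pm|\langle V_q^\pm,V_n^\pm\rangle|.\tag{2.13}$$

Here we used (H1) and (H2), and dropped the nonnegative energies at $t=T_1$.

Set $\mathcal E=\mathcal N(\hat V)+\gamma^{-1/2}|g|_0$. By (2.10), Lemma 2.2, and the first inequality in (2.13),

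$$|\theta_1P\psi|_{-1/2}\lesssim\mathcal E,\qquad\gamma|\psi|_1^2\lesssim\mathcal E\,\mathcal N'(\psi).$$

Thus $\mathcal N'(\psi)\lesssim\mathcal E$, and in particular $|\psi|_1\lesssim\gamma^{-1/2}\mathcal E$.

The second inequality in (2.13) and Lemma 2.2 give $\gamma\mathcal N(V)^2\lesssim\mathcal N(V)\big(\|LV\|_0+\mathcal N'(\psi)\big)$. By (2.12), it follows that $\|V\|_0\lesssim\gamma^{-1}(\|\mathcal L\mathcal Y\|_0+\mathcal E)$. Since $\|\mathcal Y\|_0\lesssim\|V\|_0+|\psi|_1$, we obtain

$$\|\mathcal Y\|_0\lesssim\gamma^{-1}\|\mathcal L\mathcal Y\|_0+\gamma^{-1/2}\mathcal E .$$

Together with (2.12), this proves (2.11). ∎

### 2.4 High-Order Energy Estimates

Let $m_0=\max\{16,\,2r+6\}$. Choose $\delta_0$ so small that the basic states in Theorem 2.1 are admissible and satisfy (H1)–(H3) uniformly. Their coefficients are bounded in $C^r$, so Lemma 2.3 holds with uniform constants.

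Let $m\ge m_0$ and $\|\mathring{\mathcal Y}\|_{m-1,0}\le M$. Constants may now depend on $m$ and $M$. Define

$$\mathcal M(\mathcal Y)=\|\mathcal L\mathcal Y\|_m+\|\mathcal Y\|_m+\|\mathcal Y\|_{m-1,0}\|\mathring{\mathcal Y}\|_m .$$

**Lemma 2.4.** *Under the hypotheses of Lemma 2.3, for large $\gamma$,*

$$\|\mathcal Y\|_m\lesssim\gamma^{-1}\big(\mathcal M(\mathcal Y)+\mathcal M(\hat{\mathcal Y})+|g|_m\big)+\gamma^{-1/2}\|\hat{\mathcal Y}\|_m.\tag{2.14}$$

*Proof.* **Products.** Call a term *good* if it is a bounded function times a product with the following properties:

- exactly one factor is a derivative of $(Y,\Psi,\partial\Psi)$, and the others are derivatives of $(\mathring Y,\mathring\Psi,\partial\mathring\Psi)$;
- each factor has weight at most $m$, and the total weight is at most $m+2$.

Since $\Psi=\chi(z)\psi$, every derivative of $(\Psi,\partial\Psi)$ or $(\mathring\Psi,\partial\mathring\Psi)$ is counted here with weight one.

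In a good term, all factors except one of highest weight have weight at most $m/2+1\le m-7$. They are bounded in $L^\infty$ by the unweighted norms of order $m-1$. We put the remaining factor in the weighted $L^2$ space. A good term therefore has norm at most

$$C\big(\|\mathcal Y\|_m+\|\mathcal Y\|_{m-1,0}\|\mathring{\mathcal Y}\|_m\big).$$

The same argument applies on $\Sigma$ to products involving only $\psi$ and $\mathring\psi$.

**Commutators.** The fields $\partial_i-n_iZ_*$ are tangent to $\Gamma$. Hence

$$L=JD_*+L',\qquad L'=\sum_{j=0}^l\mathbf A_jD_{Z_j}+\mathbf A_*D_*,\qquad\mathbf A_*=\mathbf A(\mathrm dz)-J .$$

The coefficients are symmetric, they are smooth functions of the basic state, and $\mathbf A_*=0$ on $\Sigma$.

Let $\langle\alpha\rangle\le m$. By the Leibniz and chain rules, $[\mathcal Z^\alpha,L']Y$ is a sum of good terms and of bounded multiples of

$$(\mathcal Z^\beta\mathbf A_*)\,D_*\mathcal Z^{\alpha'}Y,\qquad\langle\alpha'\rangle=m-1,\quad\langle\beta\rangle\le1 .$$

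In the latter terms $\mathcal Z^\beta$ is tangential, so $|\mathcal Z^\beta\mathbf A_*|\lesssim|z|$. As $zZ_*$ is tangent to $\Gamma$, these terms are bounded by $C\|Y\|_m$. The same reasoning bounds $\|L'Y\|_{m-1}$. Solving the definition of $\mathcal L\mathcal Y$ for $JD_*Y$, we conclude that

$$\|[\mathcal Z^\alpha,L']Y\|_0+\|JD_*Y\|_{m-1}\lesssim\mathcal M(\mathcal Y).\tag{2.15}$$

This estimate uses no boundary condition, so it holds for $\hat{\mathcal Y}$ as well. Passing from the boundary integral to a volume integral as in [20], we deduce

$$|\hat Y^\pm_q|_{m-1}\lesssim\|\hat Y\|_{m-1}+\|JD_*\hat Y\|_{m-1}\lesssim\mathcal M(\hat{\mathcal Y}).\tag{2.16}$$

**Case of a tangential word.** Put $\mathcal Y_\alpha=(\mathcal Z^\alpha Y,\mathcal Z^\alpha\psi)$, and define $\hat{\mathcal Y}_\alpha$ likewise.

The commutator $[\mathcal Z^\alpha,JD_*]Y$ is a combination of words of weight at most $m-1$ applied to $JD_*Y$ and words of weight at most $m$ applied to $Y$. By the choice of the $Z_j$, the function $\mathcal Z^\alpha\Psi-\chi\mathcal Z^\alpha\psi$ contains at most $m-1$ derivatives of $\psi$. So the commutator with the term containing $\Psi$ in $\mathcal L$ is a sum of good terms. By (2.15),

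$$\|\mathcal L\mathcal Y_\alpha\|_0\lesssim\mathcal M(\mathcal Y),\qquad\|\mathcal L\hat{\mathcal Y}_\alpha\|_0\lesssim\mathcal M(\hat{\mathcal Y}).$$

On $\Sigma$ we have $(\mathcal Z^\alpha Y)_n=\mathcal Z^\alpha(Y_n)=0$ and $P\mathcal Z^\alpha\psi=\theta[(\mathcal Z^\alpha\hat Y)_q]+g_\alpha$, where

$$g_\alpha=\mathcal Z^\alpha g+[P,\mathcal Z^\alpha]\psi+[\mathcal Z^\alpha,\theta](\hat Y_q^+-\hat Y_q^-).$$

The second term is a sum of good terms, and the third is bounded by (2.16). Lemma 2.3 now bounds $\|\mathcal Y_\alpha\|_0$ by the right-hand side of (2.14). In particular, this controls $|\psi|_{m+1}$.

**Case of a word containing $D_*$.** Reordering costs at most $C\|Y\|_{m-1}\lesssim\gamma^{-1}\|Y\|_m$. We may thus assume that $\mathcal Z^\alpha=\mathcal Z^{\alpha'}D_*$ with $\langle\alpha'\rangle\le m-2$. Then $Y_\alpha=\mathcal Z^\alpha Y$ is supported in $\operatorname{supp}\chi$. By (2.2) and (2.15),

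$$\gamma\|JY_\alpha\|_0\lesssim\|JY_\alpha\|_1\lesssim\mathcal M(\mathcal Y).\tag{2.17}$$

Let $\pi=1-J^2$, and apply $\pi\mathcal Z^\alpha$ to the definition of $\mathcal L\mathcal Y$. The term $JD_*Y$ disappears because $\pi J=0$. The word has at most $m-1$ letters, so all terms containing $\Psi$ are good. Hence (2.15) gives $\|\pi L'Y_\alpha\|_0\lesssim\mathcal M(\mathcal Y)$.

Since $|\mathbf A_*|\lesssim|z|$, we also have $\|L'J^2Y_\alpha\|_0\lesssim\|JY_\alpha\|_1$. Therefore $\|\pi L'\pi Y_\alpha\|_0\lesssim\mathcal M(\mathcal Y)$. The operator $L'$ is symmetric hyperbolic with zero boundary matrix, and its energy inequality yields $\gamma\|\pi Y_\alpha\|_0\lesssim\mathcal M(\mathcal Y)$. With (2.17), this gives $\|Y_\alpha\|_0\lesssim\gamma^{-1}\mathcal M(\mathcal Y)$.

Summing over all words proves (2.14). ∎

### 2.5 Proof of Theorem 2.1

Take $\hat{\mathcal Y}=\mathcal Y$ in Lemmas 2.3 and 2.4. For large $\gamma$, the terms $\gamma^{-1/2}\|\mathcal Y\|$ and $\gamma^{-1}\|\mathcal Y\|$ are absorbed. This gives (2.3), (2.4), and uniqueness.

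For existence we use the following result of Ohno–Shizuta–Yanagisawa [13] and Secchi [14].

*Consider a linear symmetric hyperbolic system with smooth coefficients in a smooth bounded domain. Suppose that on the boundary the boundary matrix has constant rank and time-independent kernel. Suppose also that the boundary condition defines a smooth, time-independent, maximal nonnegative subspace. Then every smooth source vanishing in the past gives a unique solution vanishing in the past. This solution lies in $H^m_*$ for all $m$ and is therefore smooth.*

By finite propagation speed the result is local, so it holds for domains in $\mathbb T^3$. It applies to $L$ with the condition $Y_n=0$. Indeed, the boundary matrix $\mp J$ has rank two and one negative eigenvalue, and its quadratic form vanishes on $\{Y_n=0\}$.

We can thus define smooth pairs $\mathcal Y^j$, vanishing in the past and satisfying $Y^j_n=0$ on $\Sigma$, by

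$$P\psi^0=g,\quad\mathcal L\mathcal Y^0=f;\qquad P\psi^j=\theta[Y_q^{j-1}],\quad\mathcal L\mathcal Y^j=0\quad(j\ge1).$$

At each step we first solve the wave equation on $\Sigma$ for $\psi^j$, and then the interior system for $Y^j$.

Apply Lemma 2.4 with $\mathring{\mathcal W}$ itself in the role of $\mathcal W^a$, so that $\mathring{\mathcal Y}=0$. For $j\ge2$ it gives

$$\|\mathcal Y^j\|_m\lesssim\gamma^{-1}\|\mathcal Y^j\|_m+\gamma^{-1/2}\|\mathcal Y^{j-1}\|_m .$$

For each $m\geq m_0$, a sufficiently large $\gamma$ makes these norms decay geometrically in $j$. Hence $\sum_j\mathcal Y^j$ converges in $C^\infty$, and its sum solves (2.1). ∎

## 3 Proof of Theorem 1.1

### 3.1 Reducing the Nonlinear Problem

With all coefficients evaluated at $\mathring{\mathcal W}$, define the affine operator $\mathbb F(\mathring{\mathcal W})=(\mathbb L(\mathring{\mathcal W}),\mathbb B(\mathring{\mathcal W}))$ by

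$$\begin{aligned}\mathbb L(\mathring{\mathcal W})\mathcal W&=(\mathbf A^0)^{-1}\big\{\mathbf A^\beta\big(D_\beta W+\theta K^\mu\partial_\beta\partial_\mu(\chi\varphi)\big)-F\big\},\\ \mathbb B(\mathring{\mathcal W})\mathcal W&=h:\nabla^2\varphi-\theta[q]-G .\end{aligned}$$

Put $\mathcal F(\mathcal W)=\mathbb F(\mathcal W)\mathcal W$. Where $\theta=1$, an admissible state solves (1.8a)–(1.8c) exactly when $\mathcal F(\mathcal W)=0$.

Problem (2.1) does not impose the condition $\tilde B\cdot n=0$. The next lemma will propagate it.

**Lemma 3.1.** *If $\mathring{\mathcal W}$ is admissible, with vector components $\mathring v$ and $\mathring B$, then on $\Sigma$*

$$n\cdot\big(\mathbb L(\mathring{\mathcal W})\mathcal W\big)_B=(\partial_t+\mathring v\cdot\nabla)(n\cdot\tilde B)-\mathring B\cdot\nabla(n\cdot\tilde v).\tag{3.1}$$

*In particular, the left-hand side vanishes if $\mathcal W$ is admissible too.*

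*Proof.* In the original variables,

$$\mathcal J^i-\mathcal J^0v^i=(\partial_tB+[v,B]+B\operatorname{div}v)^i,$$

where $[v,B]$ is the Lie bracket. This expression depends linearly on $\Pi\mathcal J$, so by (1.4) it is a linear combination of the equations (1.3). Its only time derivative is $\partial_tB$. It is therefore the $B$-component of $(A^0)^{-1}A^\alpha\partial_\alpha U$.

By the invariance of the Lie bracket, the $B$-component of $\mathbb L(\mathcal W)\mathcal W$ for $\theta=1$ is

$$\partial_t\tilde B+[\tilde v,\tilde B]+c\tilde B,\qquad c=(\operatorname{div}v)\circ\boldsymbol\Phi.\tag{3.2}$$

Since $\nabla n$ is symmetric,

$$[\tilde v,\tilde B]=D_{\tilde v}\tilde B-D_{\tilde B}\tilde v+\chi_1\{(\tilde B\cdot n)\partial_{\tilde v}n-(\tilde v\cdot n)\partial_{\tilde B}n\}.$$

These computations remain valid with an arbitrary function in place of $\chi\varphi$. They are thus identities between affine functions of $DW$ and $\partial^2(\chi\varphi)$. As such, they persist when the coefficients are frozen and $\partial^2(\chi\varphi)$ is multiplied by $\theta$. On $\Sigma$, the frozen expression equals $\partial_t\tilde B+D_{\mathring v}\tilde B-D_{\mathring B}\tilde v$ plus a multiple of $\mathring B$. Its normal component is (3.1). ∎

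Equation (1.8c) can be solved for $\partial_t^2\varphi$, and (1.8a) can then be solved for $\partial_tW$. Repeated differentiation determines $W_j=\partial_t^jW|_{t=0}$ and $\varphi_j=\partial_t^j\varphi|_{t=0}$ from the data, continuously in $C^\infty$.

**Definition 3.1.** Smooth admissible data are *compatible* if $n\cdot\tilde v_j^\pm=0$ on $\Gamma$ for all $j\ge1$.

For compatible data, (3.2) and induction also give $n\cdot\tilde B_j^\pm=0$, because the bracket of two fields tangent to $\Gamma$ is tangent to $\Gamma$.

**Remark 3.1.** Any smooth admissible data can be made compatible by changing $q$ and $\tilde v\cdot n$ in a thin layer, without changing their values on $\Gamma$. Indeed, on $\Gamma$,

$$W_j=(-(\mathbf A^0)^{-1}J)^j\partial_z^jW_0+\text{terms with fewer normal derivatives of }W_0^\pm .$$

The matrix $(\mathbf A^0)^{-1}J$ is diagonalizable, so the symmetric matrix $J((\mathbf A^0)^{-1}J)^j$ has the same kernel and range as $J$. Its first row is therefore a nonzero functional on the range of $J$. The $j$-th condition can thus be met by choosing $J\partial_z^jW_0^\pm$ on $\Gamma$. Borel's lemma realizes all these choices by a modification that is small in $C^0$.

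### 3.2 Iteration Scheme

**Proposition 3.2.** *Let $\mathcal W^a$ be a smooth admissible state on $I$. There is $\varepsilon>0$ with the following property. Let $\mathcal R=(R^\pm,R^\Sigma)$ be smooth and vanish in the past, with $n\cdot R^\pm_B=0$ on $\Sigma$ and $\|\mathcal R\|_{C^{m_0}}\le\varepsilon$. Then there is a smooth $\mathcal Y$, vanishing in the past, such that $\mathcal W^a+\mathcal Y$ is admissible and*

$$\mathcal F(\mathcal W^a+\mathcal Y)=\mathcal F(\mathcal W^a)+\mathcal R,\qquad\|\mathcal Y\|_{m,0}\le C_m\|\mathcal R\|_{C^m}\quad(m\ge m_0).\tag{3.3}$$

*The constants $\varepsilon$ and $C_m$ are uniform for $\mathcal W^a$ in a $C^\infty$-compact set of admissible states and $\mathcal R$ in a $C^\infty$-bounded set.*

*Proof.* Let $\mathcal Y^0=0$ and $\mathcal W^k=\mathcal W^a+\mathcal Y^k$. Suppose that $\mathcal W^k$ satisfies (1.8b) and that $\|\mathcal Y^k\|_{m_0,0}\le\delta_0$. Define $\mathcal Y^{k+1}$, vanishing in the past, by

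$$\mathbb F(\mathcal W^k)\mathcal W^{k+1}=\mathcal F(\mathcal W^a)+\mathcal R,\qquad Y^{k+1}_n=0\ \text{ on }\Sigma.\tag{3.4}$$

After the interior equation is multiplied by $\mathbf A^0$, this is problem (2.1) with basic state $\mathcal W^k$. Its sources $f^k,g^k$ come from $\mathcal R+\mathbb F(\mathcal W^a)\mathcal W^a-\mathbb F(\mathcal W^k)\mathcal W^a$. They vanish in the past, so Theorem 2.1 gives a smooth solution.

By Lemma 3.1, $n\cdot\tilde B^{k+1}$ satisfies a homogeneous transport equation on $\Sigma$. It vanishes in the past, hence everywhere. Thus $\mathcal W^{k+1}$ satisfies (1.8b).

The source $f^k$ is a smooth function of $(t,x)$, $R^\pm$, and $(Y^k,\Psi^k,\partial\Psi^k)$, and it vanishes when the last two arguments vanish. The same holds for $g^k$ with $R^\Sigma$ and $(\psi^k,\partial\psi^k)$. No trace of $Y^k$ occurs in $g^k$.

If $\|\mathcal Y^k\|_{m-1,0}+\|\mathcal R\|_{C^m}\le M$, the product argument of §2.4 bounds $\|f^k\|_m+|g^k|_m$ by $C(M)(\|\mathcal Y^k\|_m+\|\mathcal R\|_{C^m})$. By (2.4), with a larger constant $C_m(M)$ and for $\gamma\ge C_m(M)$,

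$$\gamma\|\mathcal Y^{k+1}\|_m\le C_m(M)\Big(\|\mathcal R\|_{C^m}+\big(1+\|\mathcal Y^{k+1}\|_{m-1,0}\big)\|\mathcal Y^k\|_m\Big).\tag{3.5}$$

*Bound for $m=m_0$.* Fix $\gamma\ge\max\{1,4C_{m_0}(2)\}$, and set $\varepsilon=\delta_0e^{-\gamma T_1}$. Assume that $\|\mathcal Y^k\|_{m_0}\le\|\mathcal R\|_{C^{m_0}}$, which is true for $k=0$. By (2.2), we have $\|\mathcal Y^k\|_{m_0,0}\le\delta_0$ and

$$\|\mathcal Y^{k+1}\|_{m_0-1,0}\|\mathcal Y^k\|_{m_0}\le\|\mathcal Y^{k+1}\|_{m_0}.$$

Then (3.5) gives $4\|\mathcal Y^{k+1}\|_{m_0}\le2\|\mathcal R\|_{C^{m_0}}+\|\mathcal Y^{k+1}\|_{m_0}$. The assumption is therefore reproduced, and all iterates are defined.

*Bounds for $m>m_0$.* Suppose that $\|\mathcal Y^k\|_{m-1,0}+\|\mathcal R\|_{C^m}\le M$ for all $k$. For $\gamma\ge2(1+M)C_m(M)$, estimate (3.5) gives

$$\|\mathcal Y^{k+1}\|_m\le\tfrac12\big(\|\mathcal R\|_{C^m}+\|\mathcal Y^k\|_m\big).$$

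Hence $\|\mathcal Y^k\|_{m,0}\le e^{\gamma T_1}\|\mathcal R\|_{C^m}$ for all $k$. By induction on $m$, the iterates are bounded in $C^\infty$ and satisfy the bounds in (3.3).

*Convergence.* The difference $\mathcal Y^{k+1}-\mathcal Y^k$ solves (2.1) with basic state $\mathcal W^k$. Its sources come from $\mathbb F(\mathcal W^{k-1})\mathcal W^k-\mathbb F(\mathcal W^k)\mathcal W^k$. By the mean value theorem, their norms are at most $C\|\mathcal Y^k-\mathcal Y^{k-1}\|_0$, with $C$ independent of $k$ and $\gamma$. For large $\gamma$, estimate (2.3) shows that the differences decay geometrically in $\|\cdot\|_0$.

Being bounded in $C^\infty$, the sequence converges in $C^\infty$. Its limit satisfies (1.8b) and $\|\mathcal Y\|_{m_0,0}\le\delta_0$, so it gives an admissible state. Passing to the limit in (3.4) proves (3.3). ∎

### 3.3 Proof of Existence

Take $\zeta\in C_0^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. For a sequence $\lambda_j$ increasing sufficiently fast, the Borel sum

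$$\mathcal W^a=\sum_{j\ge0}\zeta(\lambda_jt)\frac{t^j}{j!}(W_j,\varphi_j)$$

is smooth. It satisfies (1.8b) by compatibility, so it is admissible on a small interval $I$ around $0$. Choose $\theta=1$ near $t=0$.

By construction, $\mathcal F(\mathcal W^a)$ vanishes to infinite order at $t=0$. Therefore

$$\mathcal R_T:=-\mathbf 1_{\{t>0\}}\,\zeta(t/T)\,\mathcal F(\mathcal W^a)$$

is smooth and tends to zero in $C^\infty$ as $T\to0$. Its $B$-components are tangent to $\Gamma$ by Lemma 3.1.

For small $T$, Proposition 3.2 gives an admissible state $\mathcal W=\mathcal W^a+\mathcal Y$ with $\mathcal F(\mathcal W)=0$ on $[0,T]$, where $\theta=1$. This state has the prescribed data, so it solves (1.8). The constraint $\mathcal J=0$ propagates, as shown after (1.4). This proves (i). ∎

### 3.4 Proof of Uniqueness

Let $\mathcal W$ and $\mathcal W'$ be smooth admissible solutions on $[0,T]$ with the same data. They have the same Taylor series at $t=0$. Hence $\mathcal Y=\mathcal W'-\mathcal W$ extends smoothly by zero to $t<0$.

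Extend $\mathcal W$ to $t<0$ by a linear extension operator acting in $t$ only. This preserves (1.8b), so $\mathcal W$ is admissible on $I=[T_0,T]$ for some $T_0<0$. Given $T'<T$, choose $\theta=1$ on $[0,T']$.

Then $\mathcal Y$ solves (2.1) with basic state $\mathcal W$ and with smooth sources vanishing in the past. For $t\le T'$, the equations and the mean value theorem give

$$|f|\lesssim|Y|+|\Psi|+|\partial\Psi|,\qquad|g|\lesssim|\psi|+|\partial\psi| .$$

By (2.3), $\gamma\|\mathcal Y\|_0\le C\|\mathcal Y\|_0+Ce^{-\gamma T'}$ for all large $\gamma$. The unweighted $L^2$ norm of $\mathcal Y$ over $\{t\le T'\}$ is thus $O(\gamma^{-1})$, and so it is zero. As $T'<T$ is arbitrary, (ii) follows. ∎

### 3.5 Proof of Continuous Dependence

Let $\mathcal W$ be a smooth admissible solution on $[0,T]$. Extend it as above to an admissible state on an interval $I$ containing $[0,T]$ in its interior. Choose $\theta=1$ near $[0,T]$.

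Consider the Fréchet space of smooth pairs on $I$ satisfying (1.8b). The Taylor map at $t=0$ sends it continuously to the Fréchet space of formal series whose coefficients satisfy (1.8b). This map is onto by Borel's construction, so it is open. Sequences tending to zero can therefore be lifted to sequences tending to zero.

The Taylor coefficients determined by the given sequence of data converge to those of $\mathcal W$. We thus obtain states $\mathcal W_i^a\to\mathcal W$ in $C^\infty$ that satisfy (1.8b) and have the Taylor series determined by the $i$-th data. They are admissible for large $i$. The functions

$$\mathcal R_i:=\mathbf 1_{\{t>0\}}\big(\mathcal F(\mathcal W)-\mathcal F(\mathcal W_i^a)\big)$$

are smooth and tend to zero in $C^\infty$. Their $B$-components are tangent to $\Gamma$ by Lemma 3.1.

For large $i$, Proposition 3.2 applies with uniform constants. It gives $\mathcal Y_i\to0$ in $C^\infty$, vanishing in the past, such that $\mathcal F(\mathcal W_i^a+\mathcal Y_i)=\mathcal F(\mathcal W)=0$ on $[0,T]$. This proves (iii) and completes the proof of Theorem 1.1. ∎
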